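\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\cO}{{\cal O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\St}{\mathop{\mathrm{St}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\qed}{\unskip\nobreak\hfill\hbox{ $\Box$}}

\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\theorembodyfont{\normalfont}
\newtheorem{Remark}[subsection]{Remark}
\newtheorem{Definition}[subsection]{Definition}

\begin{document}
\title{Lifting invariants and Donkin pairs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\section{Summary}
We give a short proof of Brundan's conjecture, a theorem of Brundan
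\cite{Brundan} and van der Kallen \cite{vdK}: good filtrations survive
restriction to the fixed group of a graph automorphism, in any
characteristic, and to the fixed group of an involution, in odd
characteristic. A determinant and an induction on tilting modules reduce
the problem to a property of invariants in characteristic zero. That
property is read off from the Cartan--Helgason theorem and two entries of
Kr\"amer's table. Unlike the uniform proof of Fargues and Scholze \cite{FS},
the argument also covers the graph automorphisms whose order is the
characteristic.

\section{Preliminaries}
Let $G$ be a simply connected semisimple group over an algebraically closed
field $k$ of characteristic $p>0$. Fix a Borel subgroup $B$ and a maximal
torus $T\subset B$, with character group $X$ and Weyl group $W$.
Throughout, $H$ is a connected reductive closed subgroup of $G$.
We write $\nabla(\lambda)$, $\Delta(\lambda)$, $T(\lambda)$ for the dual Weyl
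module, the Weyl module and the indecomposable tilting module of highest
weight $\lambda$, with a subscript to indicate the group.

\begin{Definition}
A module is \emph{good} if it has a filtration whose layers are dual Weyl
modules. The pair $(G,H)$ is a \emph{Donkin pair} if good $G$-modules are
good as $H$-modules.
\end{Definition}

As filtrations can be refined, it is enough to test the $\nabla_G(\lambda)$.
So all our modules will be finite dimensional, except for injective ones.
A good $H$-module is good for the derived group of $H$, so our results
also cover the convention of \cite{vdK}, where $H$ is semisimple.

We use the following textbook facts. The first four hold for every connected
reductive group.
\begin{enumerate}
\item[(F1)] $M$ is good if and only if $\Ext^1(\Delta(\mu),M)=0$ for all
dominant $\mu$. In that case $\dim\Hom(\Delta(\mu),M)$ is the number of layers
$\nabla(\mu)$. The quotient of a good module by a good submodule is good
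\cite[II 4.16, 4.17]{Jantzen}. For any $M$ that has no weight $>\mu$ one has
$\Ext^1(\Delta(\mu),M)=0$, by the universal property of Weyl modules
\cite[II 2.13]{Jantzen}.

\item[(F2)] Tensor products of good modules are good
(\cite{Mathieu}, \cite[II 4.21]{Jantzen}).

\item[(F3)] $N$ is called tilting if $N$ and $N^*$ are good. It is then a
direct sum of modules $T(\mu)$. The weights of $T(\mu)$ are $\leq\mu$.
There is an injection $\Delta(\mu)\to T(\mu)$ whose cokernel is filtered by
$\Delta(\nu)$ with $\nu<\mu$, and a surjection $T(\mu)\to\nabla(\mu)$ whose
kernel is filtered by $\nabla(\nu)$ with $\nu<\mu$ \cite[II E]{Jantzen}.

\item[(F4)] The Steinberg module
$\St_r=\nabla((p^r-1)\rho)=\Delta((p^r-1)\rho)$ is self dual, and its dimension
is a power of $p$ \cite[II 3.18, 3.19]{Jantzen}. For any $M$ the module
$\St_r\otimes M$ is good when $r$ is large. Indeed, by the tensor identity
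and Kempf vanishing it suffices that $(p^r-1)\rho+\mu$ be dominant for all
weights $\mu$ of $M$. (If necessary we pass to a central cover on which
$\St_r$ is defined. This does not change invariants.)

\item[(F5)] Injective $G$-modules are injective for $H$, because $G/H$ is
affine (\cite{Richardson}, \cite[I 4.12, 5.13]{Jantzen}).
\end{enumerate}

A \emph{graph automorphism} of $G$ is an automorphism that preserves a pinning.
An \emph{involution} is an automorphism of order two. The fixed group
$G^\theta$ of an automorphism $\theta$ is taken with its reduced structure.
If $\theta$ preserves $B$ and $T$, then $G^\theta$ is connected and reductive,
and the same holds in characteristic zero \cite[8.2]{Steinberg}.

\section{Invariants}
Let $\cO$ be the ring of Witt vectors of $k$, and let $K$ be an algebraic
closure of its fraction field. Let $G_\cO$ be the Chevalley group scheme
with special fibre $G$. The module $\nabla_G(\lambda)$ is the reduction of the
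lattice $\nabla_\cO(\lambda)$ of sections of a line bundle on the flag
scheme of $G_\cO$ \cite[II 8.8]{Jantzen}.

\begin{Definition}
A \emph{lift} of $H$ is a smooth closed subgroup scheme $H_\cO$ of $G_\cO$
with special fibre $H$, such that $H_K$ is connected reductive.
Given a lift, put
$$m(\lambda)=\dim_K\,(\nabla_\cO(\lambda)\otimes K)^{H_K}.$$
We call the lift \emph{saturated} if $m(p\lambda)=m(\lambda)$ for all
dominant $\lambda$.
\end{Definition}

Thus $m(\lambda)$ counts invariants in an irreducible module in characteristic
zero. Fix a lift. It is a split reductive group scheme, since $\cO$ is
strictly henselian. If $L$ is an $H_\cO$-module, free of finite rank over $\cO$,
then $L^{H_\cO}$ is a pure sublattice, and it spans $(L\otimes K)^{H_K}$
by flat base change. Call the elements of its image in $(L\otimes k)^H$
\emph{liftable}. Then
\begin{equation}\label{liftable}
\dim_k\{\mbox{liftable invariants in }L\otimes k\}
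=\dim_K(L\otimes K)^{H_K}.
\end{equation}

\begin{Lemma}\label{det}
For each dominant $\lambda$ there is a power $q$ of $p$ with
$$\dim\nabla_G(\lambda)^H\leq m(q\lambda).$$
\end{Lemma}

\paragraph{Proof}
By (F4) there is a Steinberg module $\St$ of $H$ such that
$\St\otimes\nabla_G(\lambda)$ is good for $H$. Put $q=\dim\St$.
Being a Weyl module, $\St$ has an $\cO$-form $\St_\cO$. By (F1) the dimension of
$$\Hom_H(\St,\St\otimes\nabla_G(\lambda))
=(\End(\St)\otimes\nabla_G(\lambda))^H$$
is the coefficient of the character of $\St$ in the expansion of the character
of $\St\otimes\nabla_G(\lambda)$ in Weyl characters. The same is true
over $K$. So by (\ref{liftable}) all these invariants are liftable.

Let $f\in\nabla_G(\lambda)^H$, and lift $\mathrm{id}\otimes f$ to an invariant
$F\in\End(\St_\cO)\otimes\nabla_\cO(\lambda)$. View $F$ as a $q\times q$
matrix over the commutative ring of sections
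$\bigoplus_{n\geq0}\nabla_\cO(n\lambda)$. Invariance means that applying a
point of $H_\cO$ to the entries of $F$ has the effect of conjugating $F$.
Hence $\det F\in\nabla_\cO(q\lambda)$ is invariant. Its reduction is $f^q$.

So $f\mapsto f^q$ maps $\nabla_G(\lambda)^H$ into the space of liftable
invariants in $\nabla_G(q\lambda)$, which has dimension $m(q\lambda)$.
The map is additive, and semilinear for an automorphism of $k$. It is injective
because $G/B$ is reduced. It therefore preserves linear independence.\qed

\begin{Proposition}\label{acyclic}
If $H$ has a saturated lift, then $\rH^i(H,M)=0$ for all $i>0$ and all good
$G$-modules $M$.
\end{Proposition}

\paragraph{Proof}
This time we use the Steinberg modules of $G$. Put $E_r=\End(\St_r)$ and
$Q_r=E_r/k\,\mathrm{id}$. By (F1) and (F2) the terms of
\begin{equation}\label{sequence}
0\to M\to M\otimes E_r\to M\otimes Q_r\to0
\end{equation}
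are good $G$-modules.

Let $c\in \rH^i(H,M)$ with $i>0$. By (F5) the class $c$ dies in an injective
$G$-module containing $M$, hence in a finite dimensional $G$-module
$M'\supset M$. For large $r$ we have
$$\Ext^1_G(M'/M,M\otimes E_r)=
\Ext^1_G(\St_r,\St_r\otimes M\otimes(M'/M)^*)=0$$
by (F4) and (F1). Then $M\to M\otimes E_r$ extends to $M'$, so $c$ dies in
$M\otimes E_r$. Thus $c$ lies in the image of the connecting map
$$\partial:\rH^{i-1}(H,M\otimes Q_r)\to\rH^i(H,M).$$
As $M\otimes Q_r$ is good, induction reduces the proposition to the case $i=1$.
There we may assume $M=\nabla_G(\lambda)$, and it suffices to show that
$\partial=0$.

For a good $G$-module $N$, let $m(N)$ be the sum of the $m(\mu)$ over its
layers $\nabla_G(\mu)$. Lemma \ref{det} and saturation give
$\dim\nabla_G(\mu)^H\leq m(\mu)$, whence $\dim N^H\leq m(N)$.
On the other hand, $M\otimes E_r$ is the reduction of a $G_\cO$-lattice.
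So (\ref{liftable}) gives the first inequality in
\begin{eqnarray*}
\dim(M\otimes E_r)^H&\geq& m(M\otimes E_r)\;=\;m(M)+m(M\otimes Q_r)\\
&\geq&\dim M^H+\dim(M\otimes Q_r)^H.
\end{eqnarray*}
Therefore (\ref{sequence}) stays exact on $H$-invariants, and $\partial=0$.\qed

\begin{Remark}
Taking a determinant on a Steinberg module is the device of Haboush
\cite{Haboush}, extended to base rings by Seshadri \cite{Seshadri}.
Brundan \cite{Brundan} used reduction modulo $p$ to show that certain
subgroups are spherical, and Knop and R\"ohrle \cite[\S3]{KR} did so in general
by lifting powers of invariants. The point here is that under saturation
this bounds the invariants sharply enough to force vanishing of cohomology.
The conclusion of the proposition amounts to a good filtration on $k[G/H]$.
For involutions in odd characteristic Bao and Song \cite{BS} construct such
a filtration with canonical bases.
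\end{Remark}

\section{Tilting modules}\label{tilting}
In this section $\theta$ is an automorphism of $G$ that preserves $B$ and $T$,
and $H=G^\theta$.

Choose an inner product on $X\otimes\mathbb R$ invariant under $W$ and
$\theta$. Let $\lambda\mapsto\bar\lambda$ be the orthogonal projection onto
the subspace fixed by $\theta$. Since $\theta$ permutes the fundamental weights
$\varpi_i$, the group $X/(1-\theta)X$ is free. So $S=T^\theta$ is a torus.
We identify $X(S)=X/(1-\theta)X$ with the lattice $\bar X$, which has a basis
consisting of one $\bar\varpi_i$ for each $\theta$-orbit. Restriction of
weights to $S$ is now $\lambda\mapsto\bar\lambda$.

The sum of the positive coroots is a cocharacter of $S$, so $S$ has centralizer
$T$ in $G$. It follows that $S$ is a maximal torus of $H$, and that the Weyl
group of $H$ acts through $W^\theta$, hence by isometries. Choose positive roots
for $H$. They have nonnegative inner product with the dominant weights of $H$.
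Consequently, in the partial order for $H$,
\begin{equation}\label{length}
\mbox{if $\mu$ is dominant for $H$ and $\nu>\mu$, then }|\nu|>|\mu|.
\end{equation}
For a nonzero $G$-module $N$, let $\|N\|$ be the greatest length of an
$S$-weight of $N$.

\begin{Lemma}\label{extreme}
Every $\mu\in X(S)$ is an $S$-weight of a tilting $G$-module $N_\mu$ with
$\|N_\mu\|=|\mu|$.
\end{Lemma}

\paragraph{Proof}
The group $W^\theta$ commutes with the projection, so it permutes the
$S$-weights of any $G$-module. Each of its orbits in $X(S)$ meets the
dominant chamber of $G$. To see this, take $\nu$ in the orbit with
$(\nu,\rho_G)$ maximal, and suppose $(\nu,\alpha)<0$ for a simple root $\alpha$
of $G$. The same inequality then holds on the $\theta$-orbit $J$ of $\alpha$.
The longest element $w_J$ of the Weyl group of $J$ lies in $W^\theta$, and
$\rho_G-w_J\rho_G$ is the sum of the positive roots in the span of $J$. So
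$(w_J\nu,\rho_G)=(\nu,w_J\rho_G)>(\nu,\rho_G)$, a contradiction.

We may thus assume that $\mu$ lies in the dominant chamber of $G$. Its
coordinates in the basis $\bar\varpi_i$ are then nonnegative, so
$\mu=\bar\lambda$ with $\lambda\in X$ dominant. Take $N_\mu=T_G(\lambda)$.
Any of its $S$-weights is $W^\theta$-conjugate to some $\bar\chi$ in the
dominant chamber of $G$, with $\chi\leq\lambda$ a $T$-weight. And
$$|\bar\lambda|^2-|\bar\chi|^2=(\lambda-\chi,\bar\lambda+\bar\chi)\geq0,$$
because $\lambda-\chi$ is a sum of positive roots of $G$.\qed

\begin{Theorem}[Saturation criterion]\label{criterion}
If $H=G^\theta$ has a saturated lift, then $(G,H)$ is a Donkin pair.
\end{Theorem}

\paragraph{Proof}
We first show that every tilting $G$-module $N$ is tilting for $H$.
We use induction on $\|N\|$, as we may because $X(S)$ is a lattice.
Let $\mu$ be dominant for $H$. We claim that $\Ext^1_H(\Delta_H(\mu),N)=0$.

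If $|\mu|\geq\|N\|$, then by (\ref{length}) no weight of $N$ is $>\mu$, and
the claim follows from (F1).

If $|\mu|<\|N\|$, then $N_\mu$ is tilting for $H$ by induction. The weight
$\mu$ occurs in a summand $T_H(\nu)$ of $N_\mu$. As $\nu\geq\mu$ and
$|\nu|\leq|\mu|$, we have $\nu=\mu$. So $\Ext^i_H(T_H(\mu),N)$ is a summand of
$\rH^i(H,N_\mu^*\otimes N)$, which vanishes for $i>0$ by (F2) and
proposition \ref{acyclic}. Hence
$$\Ext^i_H(\Delta_H(\mu),N)\cong
\Ext^{i+1}_H(T_H(\mu)/\Delta_H(\mu),N)\qquad(i>0).$$
By (F3) and (\ref{length}), the quotient on the right is filtered by Weyl
modules whose highest weights are shorter than $\mu$. A second induction,
on $|\mu|$, shows that these groups vanish for all $i>0$. This proves the claim.

So $N$ is good for $H$. So is $N^*$, since $\|N^*\|=\|N\|$. This completes the
induction. Finally $\nabla_G(\lambda)$ is the quotient of $T_G(\lambda)$ by a
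submodule filtered by $\nabla_G(\chi)$ with $\chi<\lambda$. By induction on
$\lambda$ and (F1) it is good for $H$.\qed

\begin{Remark}
The closest earlier work is \cite[Theorem VIII.5.15]{FS}, which treats finite
solvable groups of automorphisms of order prime to $p$ without case analysis.
As we recall that proof, it too begins with a good filtration on $k[G/H]$ and
continues with an induction over dominant weights. We claim no novelty for
this plan, or for the idea of the induction above. The difference is in the
first step, where a count of invariants replaces the geometry of twisted
conjugation. The count makes no reference to the order of $\theta$.
For graph automorphisms, the question of removing the coprimality assumption
is raised in the introduction of \cite{ALRR Satake}.
\end{Remark}

\section{The pairs in Brundan's conjecture}
It remains to find saturated lifts. We recall a classical result in
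characteristic zero.

\begin{Theorem}[Cartan--Helgason]\label{CH}
\textup{(\cite[V, Theorem 4.1]{Helgason}, \cite{Vust})}
Let $\theta$ be an involution of $G_K$. Let $A$ be maximal among the tori on
which $\theta$ acts by inversion, and let $T'\supset A$ be a maximal torus.
Then $T'$ is $\theta$-stable, and for a suitable choice of positive roots the
following holds. In the irreducible module of highest weight $\lambda$, the
space of $G_K^\theta$-invariants has dimension one if $\lambda$ is trivial on
$(T')^\theta$, and dimension zero otherwise.
\end{Theorem}

The character group of $(T')^\theta$ is $C=X(T')/(1-\theta)X(T')$, and a
change of torus and Borel subgroup identifies dominant weights additively.
So a lift with $H_K=G_K^\theta$ is saturated as soon as $C$ has no $p$-torsion.

\subsection{Involutions in odd characteristic}\label{odd}
Let $\theta$ be an involution of $G$ and let $p>2$. By \cite[7.5]{Steinberg}
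we may assume that $\theta$ preserves $B$ and $T$. Then
$\theta=\Int(t)\,\sigma$, where $\sigma$ is a graph automorphism, $t$ is in
the adjoint torus $T_{\rm ad}(k)$, and $\sigma^2=1$, $t\sigma(t)=1$.
Teichm\"uller representatives give a $\sigma$-equivariant homomorphism
$T_{\rm ad}(k)\to T_{\rm ad}(\cO)$ that splits reduction. So $\theta$ lifts to
an involution of $G_\cO$. Its fixed point scheme is smooth because $2$ is
invertible \cite[3.4]{Edixhoven}, and is therefore a lift of $H=G^\theta$.

If a nonzero multiple of $\lambda\in X(T')$ lies in $(1-\theta)X(T')$, then
$\theta\lambda=-\lambda$, so $2\lambda=(1-\theta)\lambda$. Thus the torsion of
$C$ is killed by $2$, and the lift is saturated.

\subsection{Graph automorphisms outside type $A_{2n}$}\label{graph}
Let $G$ be simple, not of type $A_{2n}$, and let $\theta\neq1$ be a graph
automorphism. Here $p$ is arbitrary. The automorphism is defined over $\cO$.
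As $X/(1-\theta)X$ is free and type $A_{2n}$ is excluded, its fixed point
scheme is smooth \cite[Theorem 1.1]{ALRR}. So this scheme is a lift of $H$.

Suppose $\theta$ has order two. We claim that one may take $T'=T_K$ in theorem
\ref{CH}. Then $C=X/(1-\theta)X$ is free, and the lift is saturated.
Let $A$ be the torus $\{t\theta(t)^{-1}\mid t\in T_K\}$, which $\theta$
inverts. Its centralizer is $T_KD$, where $D$ is generated by the root
subgroups of the $\theta$-fixed roots. Outside type $A_{2n}$ a graph
automorphism acts trivially on these root subgroups (see \cite[\S7.9]{Kac}),
so it acts trivially on $D$. Let $A'\supset A$ be a torus inverted by $\theta$.
Every element of $A'$ is of the form $b^2=b\theta(b)^{-1}$ with $b\in A'$.
Writing $b=td$ with $t\in T_K$, $d\in D$, we find
$b^2=t\theta(t)^{-1}\in A$. So $A'=A$, which proves the claim.

Otherwise $\theta$ has order three and $(G_K,H_K)$ is the pair
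$(\mathrm{Spin}_8,G_2)$. By \cite[Tabelle 1]{Kramer} one has $m(\lambda)=1$ if
$\lambda$ is orthogonal to the central simple root, and $m(\lambda)=0$
otherwise. Again the lift is saturated.

\subsection{Type $A_{2n}$ in characteristic two}\label{even}
For $p=2$, the fixed group of the nontrivial graph automorphism of $SL_{2n+1}$
is the group of isometries of the form $\beta(x,y)=\sum_ix_iy_{2n+2-i}$.
Since $\beta(x,x)=\beta(e_{n+1},x)^2$, an isometry fixes $e_{n+1}$ and
preserves its orthogonal complement. On that complement $\beta$ is alternating
and nondegenerate. So $H$ is $Sp_{2n}$ in its standard embedding, and we take
$Sp_{2n,\cO}$ as the lift. By \cite[Tabelle 1]{Kramer} one has $m(\lambda)=1$
for all dominant $\lambda$, so it is saturated.

\begin{Theorem}[Brundan's Conjecture]
Let $\theta$ be an automorphism of a simply connected semisimple group $G$.
Assume that
\begin{enumerate}
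\item[(i)] $\theta$ is a graph automorphism, or
\item[(ii)] $\theta$ is an involution and $p\geq3$.
\end{enumerate}
Then $(G,G^\theta)$ is a Donkin pair.
\end{Theorem}

\paragraph{Proof}
A dual Weyl module of a product of groups is an outer tensor product of dual
Weyl modules. So products of Donkin pairs are Donkin pairs, and we may assume
that $\theta$ permutes the simple factors $G_1,\ldots,G_n$ of $G$ cyclically.
The embedding $g\mapsto(g,\theta g,\ldots,\theta^{n-1}g)$ of $G_1$ in $G$
identifies $G_1^{\theta^n}$ with $G^\theta$. By (F2) it pulls good $G$-modules
back to good $G_1$-modules. On $G_1$ the automorphism $\theta^n$ is either
trivial or again of the form (i) or (ii).

We may therefore assume that $G$ is simple and $\theta\neq1$. Then one of
\ref{odd}, \ref{graph}, \ref{even} applies. (Type $A_{2n}$ with $p$ odd falls
under \ref{odd}.) It provides a saturated lift, and theorem \ref{criterion}
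finishes the proof.\qed

\begin{Remark}
The tensor product theorem (F2), on which the earlier proofs also rest, is the
only restriction theorem we have assumed. Neither the theorem on Levi
subgroups nor any pair treated in \cite{Brundan}, \cite{vdK} or \cite{FS} is
used, and neither is the classification of involutions. The proof is not
entirely free of cases: $(\mathrm{Spin}_8,G_2)$ and $(SL_{2n+1},Sp_{2n})$ are
looked up individually, though only their invariants in characteristic zero
are needed.
\end{Remark}

\end{document}
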